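\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{lem}[teo]{LEMMA}
\newtheorem{coro}[teo]{COROLLARY}
\newtheorem{obser}[teo]{Remark}
\newenvironment{Demo}{\noindent{\sf Proof.}\ }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Cohomology of trivial extensions by cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cibils, Marcos, Redondo and Solotar decomposed the first Hochschild cohomology
group of a trivial extension into four summands, and deduced that it is never
zero. We give a short proof of their theorem over any field. A derivation is
regarded as a bilinear form, the Leibniz rule becomes invariant under rotation
of its three variables, and the four summands are obtained by restriction.
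Rotation also yields their direct summands in higher degrees.
\end{abstract}

{\small
\noindent 2020 Mathematics Subject Classification: 16E40, 16W25.

\noindent Keywords: Hochschild cohomology, split algebra, trivial extension,
cyclic cochain.}

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$, let $DA$ be its dual
bimodule, and let $TA=A\oplus DA$ be its trivial extension, in which $DA$ is an
ideal of square zero. The main result of Cibils, Marcos, Redondo and Solotar on
these algebras \cite[Theorem 5.5]{cmrs} is the formula
\[
H^1(TA,TA)\ \cong\ A^A\ \oplus\ H_1(A,A)^*\ \oplus\ H^1(A,A)\ \oplus\ \Alt_A(DA),
\]
where $A^A$ is the center and $\Alt_A(DA)$ is a space of skew--symmetric forms.
It shows that $TA$ always has outer derivations, and it underlies the
computations for monomial algebras in \cite{crs}. Our aim is to obtain it from a
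single symmetry of the Leibniz rule.

We know three earlier approaches. The original proof uses a double complex, a
long exact sequence and the components of its connecting homomorphism. J.A. and
J.J. Guccione \cite{gg} split the Hochschild complex into mapping cones and
construct an explicit homotopy. The most elementary approach writes a derivation
as a $2\times2$ matrix of linear maps, see \cite{bf}, \cite[3.2.2]{sa} and also
\cite{agst}. Its two diagonal entries are coupled. One therefore has to extend
each derivation of $A$ to $TA$, check that the extension respects inner
derivations, compute the bimodule endomorphisms of $DA$, and convert the entry
$DA\to A$ into a skew--symmetric form. None of these steps is needed below. We
use four coordinates which are independent from the start, and each condition on
them is already the definition of the corresponding summand.

The ingredients come from cyclic cohomology. Lemma \ref{rot} is the degree one
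form of standard identities of Connes \cite{co}, see also \cite[Chapter 2]{lo}.
For a symmetric algebra its first part is the identity defining the divergence
of a derivation in \cite{sa}. Derivations from a split Banach algebra into its
dual were studied by Zhang \cite{zh} with the matrix method, and his four
conditions for weak amenability are parallel to the four summands of Theorem
\ref{general}. Our contribution is the proof, not the statements.

The paper is arranged as follows.

In section \ref{forms} we compute $H^1(\Lambda,D\Lambda)$ for any split algebra
$\Lambda=A\oplus M$ with $M^2=0$. In section \ref{trivial} we take $M=DA$ and
obtain the formula above, as well as its version in arbitrary dimension. These
two sections contain the whole proof.

The last two sections are complements. In section \ref{cyclic} we use rotation
to recover the direct summands of $H^n(TA,TA)$ found in \cite{cmrs}, without
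computing a homotopy. In section \ref{connecting} we give a brief derivation of
the long exact sequence of \cite{cmrs} and of its connecting homomorphism.

\section{Split algebras and bilinear forms}\label{forms}

Algebras are associative and unital, with $1\neq0$, over an arbitrary field $k$.
The dual $DX=\Hom_k(X,k)$ of an $A$--bimodule $X$ has the actions
$(afb)(x)=f(bxa)$, and $X^A=\{x\in X\mid ax=xa \mbox{ for all } a\in A\}$. The
group $H^1(A,X)$ is the space of derivations $A\to X$ modulo the inner ones,
$a\mapsto ax-xa$.

Let $\Lambda=A\oplus M$, where $A$ is a subalgebra and $M$ is an ideal with
$M^2=0$. The letters $a,b,c$ stand for elements of $A$, and $m,m',m''$ for
elements of $M$. We write $\Alt_A(M)$ for the space of bilinear forms $\beta$ on
$M$ such that
\[
\beta(m,m')+\beta(m',m)=0\qquad\mbox{and}\qquad\beta(ma,m')=\beta(m,am').
\]
As in \cite{cmrs}, we do not require $\beta(m,m)=0$ in characteristic $2$.

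\begin{teo}\label{general}
For every algebra $A$ and every $A$--bimodule $M$,
\[
H^1(\Lambda,D\Lambda)\ \cong\ (DM)^A\ \oplus\ H^1(A,DA)\ \oplus\ H^1(A,DM)\
\oplus\ \Alt_A(M).
\]
\end{teo}

The proof rests on a lemma which holds for any algebra $R$. We identify a linear
map $u:R\to DR$ with the bilinear form $\beta(x,y)=u(x)(y)$. Evaluating
$u(x)y+xu(y)-u(xy)$ at $z$ gives
\[
L(x,y,z)=\beta(x,yz)+\beta(y,zx)-\beta(xy,z),
\]
so $\beta$ is a derivation if and only if $L=0$.

\begin{lem}\label{rot}
For a linear form $\tau$ on $R$, consider the identity
\begin{equation}\label{S}
\beta(x,y)+\beta(y,x)=\tau(xy)\qquad(x,y\in R).
\end{equation}
\begin{itemize}
\item[i)] If $L=0$, then (\ref{S}) holds for exactly one $\tau$, namely
$\tau=\beta(-,1)$.
\item[ii)] If (\ref{S}) holds, then $\tau(xy)=\tau(yx)$ and $L(x,y,z)=L(y,z,x)$.
\end{itemize}
\end{lem}

\begin{Demo}
For i), put $z=1$ in $L=0$; the form $\tau$ is unique since every element is a
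product. For ii), the left side of (\ref{S}) is symmetric, hence so is
$\tau(xy)$. Applying (\ref{S}) to the pair $(xy,z)$ gives
\[
L(x,y,z)=\beta(x,yz)+\beta(y,zx)+\beta(z,xy)-\tau(xyz),
\]
which is invariant under rotation.
\end{Demo}

\begin{Demo}{\sf (Theorem \ref{general})}
To a derivation $\beta:\Lambda\to D\Lambda$ we associate the quadruple
\begin{equation}\label{Q}
\left(\,\tau|_M,\ \ \beta|_{A\times A},\ \ \beta|_{A\times M},\ \
\beta|_{M\times M}\,\right).
\end{equation}
The first entry lies in $(DM)^A$, since $\tau(am)=\tau(ma)$. The equations
\[
L(a,b,c)=0,\qquad L(a,b,m)=0,\qquad L(m,a,m')=0
\]
say respectively that the second entry is a derivation $A\to DA$, that the third
is a derivation $A\to DM$, and that $\beta(ma,m')=\beta(m,am')$. The fourth entry
is skew--symmetric by (\ref{S}), so it lies in $\Alt_A(M)$.

Conversely, take any quadruple with these properties. By the lemma, the missing
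values can only be
\[
\tau(a)=\beta(a,1),\qquad \beta(m,a)=\tau(am)-\beta(a,m).
\]
With these definitions (\ref{S}) holds: on $A\times A$ by part i) for $R=A$, on
$A\times M$ and $M\times A$ by construction and $\tau(am)=\tau(ma)$, and on
$M\times M$ by skew--symmetry. Hence $L$ is invariant under rotation. A triple
with entries in $A\cup M$ can be rotated into one of
\[
(a,b,c),\qquad (a,b,m),\qquad (m,a,m'),\qquad (m,m',m'').
\]
Now $L$ vanishes on the first three by assumption, and on the last because
$M^2=0$. So (\ref{Q}) is a linear bijection from derivations to such quadruples.

The inner derivation given by $\lambda\in D\Lambda$ is
$\beta(x,y)=\lambda(yx-xy)$. Its first and fourth entries are zero. The other two
are the inner derivations given by $\lambda|_A$ and $\lambda|_M$, which can be
chosen independently. Passing to the quotient proves the theorem.
\end{Demo}

\section{Trivial extensions}\label{trivial}

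We now take $M=DA$, so that $\Lambda=TA$.

\begin{teo}\label{main}
{\rm(\cite[Theorem 5.5]{cmrs})} If $A$ is finite dimensional, then
\[
H^1(TA,TA)\ \cong\ A^A\ \oplus\ H_1(A,A)^*\ \oplus\ H^1(A,A)\ \oplus\ \Alt_A(DA).
\]
\end{teo}

Since $1\in A^A$, we have the following consequence.

\begin{coro}
For every finite dimensional algebra $A$ we have $H^1(TA,TA)\neq0$.
\end{coro}

\begin{Demo}{\sf (Theorem \ref{main})}
Put $\varepsilon(a+f)=f(1)$. The form $\varepsilon((a+f)(b+g))=f(b)+g(a)$ is
symmetric and nondegenerate, so $x\mapsto\varepsilon(x\,\cdot\,)$ is an
isomorphism of bimodules $TA\to D(TA)$. Apply Theorem \ref{general}, using
$DDA=A$. Finally $H^1(A,DA)=H_1(A,A)^*$, because the Hochschild cochain complex
with coefficients in $DA$ is the dual of the Hochschild chain complex of $A$.
\end{Demo}

The same coordinates work in arbitrary dimension. View $A$ inside $DDA$, and let
$\Alt'_A(DA)\subseteq\Alt_A(DA)$ consist of the forms $\beta(f,g)=g(\varphi(f))$
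given by some linear map $\varphi:DA\to A$. Such a $\varphi$ is necessarily a
bimodule map. In finite dimension $\Alt'_A(DA)=\Alt_A(DA)$.

\begin{teo}\label{infinite}
{\rm(\cite[Theorem 2.7]{gg})} For every algebra $A$,
\[
H^1(TA,TA)\ \cong\ (DDA)^A\ \oplus\ H^1(A,DA)\ \oplus\ H^1(A,A)\ \oplus\
\Alt'_A(DA)\ \neq\ 0.
\]
\end{teo}

\begin{Demo}
The map $x\mapsto\varepsilon(x\,\cdot\,)$ identifies $TA$ with the sub--bimodule
of those $\lambda\in D(TA)$ for which $\lambda|_{DA}\in A$. So a derivation
$\beta$ takes values in $TA$ if and only if the third entry of (\ref{Q}) takes
values in $A$ and the fourth lies in $\Alt'_A(DA)$. For the inner derivations of
$TA$, the elements $\lambda|_A\in DA$ and $\lambda|_{DA}\in A$ are arbitrary and
independent. This gives the decomposition, and $1\in(DDA)^A$.
\end{Demo}

\begin{obser}\rm
In \cite[Theorem 5.7]{cmrs} this is stated with $A^A$ as first summand, the last
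one being identified there with a subspace of $\Hom_{A-A}(DA,A)$. The double
dual is needed. For $A=\mathbb{Q}[x]$ the module $DA$ is divisible, so
$\Hom_{A-A}(DA,A)=0$. The space $A^A\oplus H^1(A,TA)$ has dimension
$2^{\aleph_0}$, while $(DDA)^A=DDA$ has dimension $2^{2^{\aleph_0}}$.
\end{obser}

\section{Cyclic cochains}\label{cyclic}

Rotation is also available in higher degrees. We keep $\Lambda=A\oplus M$ with
$M^2=0$.

\begin{teo}\label{summand}
For all $n\geq0$, the space $H^n(A,DA)\oplus H^n(A,DM)$ is a direct summand of
$H^n(\Lambda,D\Lambda)$. In particular {\rm(\cite[Theorem 5.8]{cmrs})}, if $A$
is finite dimensional then $H_n(A,A)\oplus H^n(A,A)$ is a direct summand of
$H^n(TA,TA)$.
\end{teo}

We first recall an observation of Connes \cite{co}. A cochain
$f:\Lambda^{\otimes n}\to D\Lambda$ is a form
$\varphi(x_0,\dots,x_n)=f(x_1,\dots,x_n)(x_0)$, with coboundary
\begin{align*}
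d\varphi(x_0,\dots,x_{n+1})={}&\sum_{i=0}^n(-1)^i
\varphi(x_0,\dots,x_ix_{i+1},\dots,x_{n+1})\\
&+(-1)^{n+1}\varphi(x_{n+1}x_0,x_1,\dots,x_n).
\end{align*}
The operator $t\varphi(x_0,\dots,x_n)=(-1)^n\varphi(x_1,\dots,x_n,x_0)$ satisfies
$t^{n+1}=1$ in degree $n$, and $\varphi$ is called \emph{cyclic} if
$t\varphi=\varphi$. In that case $d\varphi=\sum_{i=0}^{n+1}t^i\psi$, where
$\psi(x_0,\dots,x_{n+1})=\varphi(x_0x_1,x_2,\dots,x_{n+1})$. Hence the cyclic
cochains form a subcomplex.

\medskip
\begin{Demo}{\sf (Theorem \ref{summand})}
Let $C_w$ be the space of cochains supported on the tuples having exactly $w$
entries in $M$ and the others in $A$. Since $M^2=0$, the Hochschild complex is
the direct sum of the subcomplexes $C_w$, and $C_0$ computes $H^*(A,DA)$.

Restriction to the tuples $(m,a_1,\dots,a_n)$ is a morphism from $C_1$ to the
complex computing $H^*(A,DM)$. A tuple with one entry in $M$ has exactly one
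rotation which puts that entry first. So this morphism is bijective on the
subcomplex of cyclic cochains of $C_1$, and therefore it splits.

For the last assertion use $TA\cong D(TA)$, $DDA=A$ and
$H^n(A,DA)=H_n(A,A)^*\cong H_n(A,A)$.
\end{Demo}

\begin{obser}\rm
The bijection above is the familiar description of the weight one part of the
cyclic complex of a square zero extension, compare \cite{go}. Written out, its
inverse has the same shape as the homotopies of \cite[Proposition 5.9]{cmrs} and
\cite[Theorem 2.2]{gg}. Connes' observation replaces their case by case
verification.
\end{obser}

\section{The connecting homomorphism}\label{connecting}

The preceding proofs do not use the long exact sequence of \cite{cmrs}. We derive
it here for completeness. The method is that of \cite{cmrs,gg}, condensed: the
formula for the connecting homomorphism comes first and gives its bidegree, and
a single induction treats all the columns.

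Let $M^{p,q}\subseteq\Lambda^{\otimes(p+q)}$ be spanned by the tensors with $p$
entries in $M$ and $q$ entries in $A$. For an $A$--bimodule $X$, on which $M$ acts
by zero, put $\mathcal{C}^p(X)=\Hom_k(M^{p,*},X)$. Let $1_M:\Lambda\to M$ be the
projection along $A$.

\begin{teo}
{\rm(\cite[2.2--2.4, 3.1, 3.6, 4.1]{cmrs})} Let $\Lambda=A\oplus M$ with $M^2=0$.
\begin{itemize}
\item[i)] Each $\mathcal{C}^p(X)$ is a subcomplex of the Hochschild complex, and
\[
H^n(\Lambda,X)=\bigoplus_{p+q=n}H^q(\mathcal{C}^p(X)).
\]
\item[ii)] In the long exact sequence
\[
\cdots\to H^n(\Lambda,M)\to H^n(\Lambda,\Lambda)\to H^n(\Lambda,A)
\stackrel{\delta}{\to}H^{n+1}(\Lambda,M)\to\cdots
\]
given by $0\to M\to\Lambda\to A\to0$, we have
\[
\delta\varphi=1_M\smile\varphi+(-1)^{n+1}\varphi\smile1_M,
\]
and $\delta$ maps $H^q(\mathcal{C}^p(A))$ to $H^q(\mathcal{C}^{p+1}(M))$.
\item[iii)] If $p\leq1$, or $q=0$, or $M$ is left or right projective, then
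\[
H^q(\mathcal{C}^p(X))=\Ext^q_{A-A}(M^{\otimes_Ap},X).
\]
\end{itemize}
\end{teo}

\begin{Demo}
i) A term of the coboundary formula changes the number of entries in $M$ only if
it multiplies two of them or lets one act on $X$. Such terms are zero.

ii) Regard a cocycle $\varphi$ with values in $A$ as a cochain with values in
$\Lambda$. Its coboundary changes only through the action of $M$ in the two outer
terms, so it equals
\[
1_M(x_1)\,\varphi(x_2,\dots,x_{n+1})+(-1)^{n+1}\varphi(x_1,\dots,x_n)\,1_M(x_{n+1}).
\]
This is the stated formula, and it adds exactly one entry in $M$.

iii) We have $\mathcal{C}^p(X)=\Hom_{A-A}(P_p,X)$, where
$P_p=A\otimes M^{p,*}\otimes A$ carries the bar differential, with $M$ acting by
zero on the outer factors. Thus $P_0$ is the bar resolution of $A$. For $p\geq1$,
cutting each tensor at its last entry in $M$ gives an isomorphism of complexes
\[
P_p\cong P_{p-1}\otimes_AM\otimes_AP_0,
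\]
with the usual signs, every inner entry counting one. The augmentation $P_0\to A$
is a homotopy equivalence of complexes of left $A$--modules. So the bimodule map
$P_p\to P_{p-1}\otimes_AM$ is a quasi--isomorphism.

By induction $H_0(P_p)=M^{\otimes_Ap}$, which settles the case $q=0$. If $P_{p-1}$
is a resolution, then $H_q(P_p)=\Tor^A_q(M^{\otimes_A(p-1)},M)$. For $q>0$ this
vanishes when $p=1$, when $M$ is left projective, and when $M$ is right
projective, since then so are its tensor powers. In these cases $P_p$ is, by
induction, a free bimodule resolution of $M^{\otimes_Ap}$.
\end{Demo}

\begin{obser}\rm
If $M^2\neq0$, or if $M$ acts nontrivially on $X$, the terms discarded in i) form
the horizontal differential of the double complex of \cite{cmrs}. Its columns are
still the complexes $\mathcal{C}^p(X)$, so iii) applies to them as well.
\end{obser}

\begin{thebibliography}{99}

\bibitem{agst} Assem, I., Gatica, M.A., Schiffler, R., Taillefer, R. Hochschild
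cohomology of relation extension algebras. arXiv:1507.06142.

\bibitem{bf} Bennis, D., Fahid, B. Derivations and the first cohomology group of
trivial extension algebras. arXiv:1604.02758.

\bibitem{cmrs} Cibils, C., Marcos, E., Redondo, M.J., Solotar, A. Cohomology of
split algebras and of trivial extensions. Glasgow Math. J. 45 (2003), 21--40.
Numbering as in arXiv:math/0102194, version dated January 2002.

\bibitem{crs} Cibils, C., Redondo, M.J., Saor\'\i n, M. The first cohomology group
of the trivial extension of a monomial algebra. arXiv:math/0210284.

\bibitem{co} Connes, A. Non-commutative differential geometry. Publ. Math. IH\'ES
62 (1985), 41--144.

\bibitem{go} Goodwillie, T.G. Relative algebraic $K$-theory and cyclic homology.
Ann. of Math. 124 (1986), 347--402.

\bibitem{gg} Guccione, J.A., Guccione, J.J. Cohomology of trivial extensions of
Frobenius algebras. arXiv:math/0107200.

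\bibitem{lo} Loday, J.L. {\it Cyclic homology}. Second edition, Springer, 1998.

\bibitem{sa} Su\'arez-\'Alvarez, M. The action of the Nakayama automorphism of a
Frobenius algebra on Hochschild cohomology. arXiv:2502.04546.

\bibitem{zh} Zhang, Y. Weak amenability of module extensions of Banach algebras.
Trans. Amer. Math. Soc. 354 (2002), 4131--4151.

\end{thebibliography}

\end{document}
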